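\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lefschetz}{Lefschetz Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{On short constructions of varieties with prescribed Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder proved that every symmetric list of weight $k$ Hodge numbers occurs on a smooth complex projective variety, provided that for $k=2m$ the entry $h^{m,m}$ reaches an explicit quadratic bound.
We give a short proof, with the same bound and in the same dimensions.
It rests on a form of the Godeaux--Serre construction which needs no freeness hypothesis, and on a computation with determinants.
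We also give short proofs of his two companion theorems, on truncated Hodge diamonds and on dominations among Hodge numbers.
\end{abstract}

\maketitle

\section{Introduction}
The Hodge numbers $h^{p,q}=\dim H^q(X,\Omega_X^p)$ of a compact K\"ahler manifold $X$ of dimension $n$ obey the symmetries
\begin{equation}\label{eq:sym}
h^{p,q}=h^{q,p}=h^{n-p,n-q},
\end{equation}
and the primitive Hodge numbers of $X$ are non-negative:
\begin{equation}\label{eq:lef}
l^{p,q}:=h^{p,q}-h^{p-1,q-1}\geq 0\qquad\text{for } p+q\leq n.
\end{equation}
The construction problem, surveyed by Simpson \cite{Si}, is to decide which arrays with these properties occur.
Schreieder \cite{Sch} obtained three main results on it.
We reprove them at full strength, without using any result of \cite{Sch}.
The next three subsections state them and explain what is simplified.

\subsection{Hodge numbers of a fixed weight}
Our principal goal is the following.

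\begin{theorem}[{\cite[Theorem 1]{Sch}}]\label{thm:weight}
Let $n>k\geq 1$, and let natural numbers $h^{p,q}=h^{q,p}$ be given for $p+q=k$.
When $k=2m$, suppose that
\[
h^{m,m}\geq B(m):=m\left\lfloor (m+3)/2\right\rfloor+\left\lfloor m/2\right\rfloor^2 .
\]
Then some smooth complex projective $n$-fold $X$ has $h^{p,q}(X)=h^{p,q}$ for all $p+q=k$.
\end{theorem}

Arapura \cite{Ar} realizes arbitrary Hodge numbers by a \emph{sub}structure of some $H^k(X)$, and Paulsen--Schreieder \cite{PS} realize whole Hodge diamonds modulo an integer.
Neither result gives Theorem \ref{thm:weight}, and the only earlier proof known to us is the original one.
That proof produces the required classes as invariants of finite groups acting on powers of hyperelliptic curves, gathers them on a blow-up, and passes to a smooth variety by the Godeaux--Serre construction.
We keep this plan, the curves and the final count, all of which are Schreieder's.
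We replace the two steps which carry the technical work.

The first is the control of fixed points.
The Godeaux--Serre construction, as used in \cite{Sch}, requires an action which is free outside a set of high codimension.
Each action has to be designed for this purpose, and its fixed loci have to be followed through the blow-up.
Lemma \ref{lem:GS} shows that the requirement is unnecessary: below degree $n$, the invariant cohomology of \emph{any} finite group action in dimension at least $n$ is the cohomology of a smooth projective $n$-fold.
The only additional input is the standard quasi-projective form of the Lefschetz hyperplane theorem.

The second is the computation of invariants.
In \cite{Sch} the groups are generated by several kinds of automorphisms, which are tested on monomials in the cohomology ring.
We observe that the group needed for Theorem \ref{thm:weight} is the kernel of a determinant, and that the relevant classes transform by powers of this determinant (Lemma \ref{lem:det}).

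After these changes the whole proof takes about two pages.
The optimal bound $h^{1,1}\geq1$ in weight two, which needs a separate construction in \cite[Section 7]{Sch}, follows in a few lines from the same two lemmas (Theorem \ref{thm:two}).

\subsection{Truncated Hodge diamonds}
The same construction handles all weights below the middle at once.

\begin{theorem}[{\cite[Theorem 3]{Sch}}]\label{thm:diamond}
Let natural numbers $h^{p,q}=h^{q,p}$ be given for $p+q<n$, with $h^{0,0}=1$ and all $l^{p,q}\geq0$. Suppose that
\begin{enumerate}
\item $l^{p,p}\geq p(n^2-2n+5)/4$ for $p<n/2$, and
\item the set of $k\geq1$ with $h^{k,0}\neq0$ has at most one element or is contained in $\{n-2,n-1\}$.
\end{enumerate}
Then some smooth complex projective $n$-fold $X$ has $h^{p,q}(X)=h^{p,q}$ for all $p+q<n$.
\end{theorem}

\subsection{Dominations}
A \emph{domination} of $h^{p,q}$ by $h^{r,s}$ in dimension $n$ is an inequality
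\begin{equation}\label{eq:dom}
c_1h^{r,s}(X)+c_2\geq h^{p,q}(X),\qquad c_1,c_2>0,
\end{equation}
valid for every smooth complex projective $n$-fold $X$.
It is \emph{trivial} if $(p,q)$ is $(0,0)$ or $(n,n)$, or if it is implied by \eqref{eq:sym} and \eqref{eq:lef}.

\begin{theorem}[{\cite[Theorem 5]{Sch}}]\label{thm:dom}
Up to the symmetries \eqref{eq:sym}, a nontrivial domination exists exactly when $n=2$, $(r,s)=(1,1)$ and $(p,q)=(2,0)$.
\end{theorem}

The proof needs varieties whose Hodge numbers with $p>q$ are concentrated in one type.
In \cite[Section 8]{Sch} they come from a long inductive resolution of quotient singularities, modelled on Cynk--Hulek \cite{CH}, for curves of genus $(3^c-1)/2$.
These quotients are studied further in \cite{Fl,Ga,LV}.
We obtain smooth models for every genus in one step, as transversal preimages under a toric morphism (Theorem \ref{thm:toric}).

\subsection{Organization of the paper}
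Sections \ref{sec:GS}--\ref{sec:weight} contain the complete proof of Theorem \ref{thm:weight}.
Theorem \ref{thm:diamond} is proved in Section \ref{sec:diamond}, and weight two is treated in Section \ref{sec:two}.
Sections \ref{sec:toric} and \ref{sec:dom} are devoted to Theorem \ref{thm:dom}.

\subsection{Notation and conventions}
Zero is a natural number.
Varieties are complex and irreducible, cohomology has complex coefficients, and $\CP(V)$ is the space of lines in $V$.
Group actions need not be faithful.
If a finite group $G$ acts on a smooth projective variety $Y$, we put
\[
P(Y,G):=\sum_{p,q}\dim H^{p,q}(Y)^G\,u^pv^q,
\]
and we write $P(Y)$ when $G$ is trivial.
Such a $Y$ embeds equivariantly in $\CP(V)$ for some representation $V$ of $G$: if $\mathcal L$ is very ample, then $\bigotimes_{\gamma\in G}\gamma^*\mathcal L$ is very ample and $G$-linearized.

We abbreviate $t:=uv$ and $[d]:=1+t+\dots+t^d$.
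The sign $\equiv_n$ means that two polynomials in $u,v$ agree in total degree less than $n$.
Thus $(1-t)P(X)\equiv_n\sum l^{p,q}(X)u^pv^q$ for an $n$-fold $X$.

\section{The construction method}\label{sec:GS}
We use the following form of the hyperplane theorem, due to Goresky and MacPherson \cite[Part II, \S\S1.1--1.2]{GM}; see also \cite[\S9]{FL}.

\begin{lefschetz}
Let $U$ be a smooth quasi-projective variety and $f\colon U\to\CP^N$ a morphism with finite fibres.
For a general linear subspace $L\subseteq\CP^N$ of codimension $c$, the restriction $H^j(U)\to H^j(f^{-1}(L))$ is bijective for $j<\dim U-c$.
\end{lefschetz}

The next lemma extends the Godeaux--Serre construction \cite{Se}.
The idea is to slice a vector bundle over $Y$, which has the same cohomology as $Y$ but far fewer fixed points.
Removing stabilizers by means of a large representation is familiar from \cite{To}, and Kresch--Vistoli \cite{KV} slice bundles in a similar way to construct smooth finite covers of stacks.

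\begin{lemma}\label{lem:GS}
Let a finite group $G$ act on a smooth projective variety $Y$, and let $1\leq n\leq\dim Y$.
Then there is a smooth projective $n$-fold $X$ with $P(X)\equiv_nP(Y,G)$.
\end{lemma}

\begin{proof}
Embed $Y$ equivariantly in $\CP(V)$ and put $W:=\C[G]^{\oplus(n+1)}$.
No $\gamma\neq1$ acts on $\C[G]$ as a scalar, so its eigenspaces in $W$ have codimension $>n$.
Let $J\subseteq\CP(V\oplus W)$ be the cone over $Y$ with vertex $\CP(W)$.
Then
\[
U:=J\setminus\CP(W)\longrightarrow Y,\qquad [x:w]\longmapsto[x],
\]
is an equivariant vector bundle.
The vertex has codimension $\dim Y+1>n$ in $J$.
If $\gamma\neq1$ fixes $[x:w]\in U$, then $\gamma x=\lambda x$ and $\gamma w=\lambda w$ for the same scalar $\lambda$.
So the fixed locus of $\gamma$ has codimension $>n$ in each fibre of $U$.
Hence the union $\Sigma\subseteq J$ of the vertex and the fixed loci of all $\gamma\neq1$ has codimension $>n$.

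Embed $J/G$ in a projective space $\CP^N$, and let $f\colon J\to\CP^N$ be the resulting finite morphism.
A general linear subspace $L$ of codimension $\dim J-n$ misses $f(\Sigma)$.
Therefore $Z:=f^{-1}(L)$ is projective, lies in $U$, and carries a free $G$-action.
By Bertini's theorem it is smooth of dimension $n$.
By the Lefschetz Theorem, the equivariant morphism $Z\to Y$ induces isomorphisms
\[
H^j(Y)\cong H^j(U)\cong H^j(Z)\qquad\text{for }j<n.
\]
In particular $Z$ is connected.
The smooth projective variety $X:=Z/G$ has $H^{p,q}(X)=H^{p,q}(Z)^G\cong H^{p,q}(Y)^G$ for $p+q<n$.
\end{proof}

\section{Hyperelliptic curves and determinants}\label{sec:curves}
For $g\geq0$, let $C_g$ be the smooth projective curve of genus $g$ with affine equation $y^2=x^{2g+1}+1$.
The group $\mu$ of $(4g+2)$-th roots of unity acts on it by
\[
\zeta\cdot(x,y)=(\zeta^{-2}x,\zeta^{2g+1}y),
\]
fixing the unique point $\infty$ at infinity.
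The forms $x^{j-1}dx/y$ with $1\leq j\leq g$ are a basis of $H^{1,0}(C_g)$, and pullback by $\zeta$ multiplies them by $\zeta^{2g+1-2j}$.
Thus
\begin{equation}\label{eq:eigen}
H^*(C_g)=A_0\oplus\bigoplus_{e\in I}A_e,\qquad I:=\{\pm1,\pm3,\dots,\pm(2g-1)\},
\end{equation}
where $\zeta$ acts on $A_e$ by $\zeta^e$, and these characters are pairwise distinct.
Here $A_0=H^0\oplus H^2$, while $A_e$ is a line of type $(1,0)$ for $e>0$ and of type $(0,1)$ for $e<0$.

For $d\geq1$, the group $M_d:=\mu^d\rtimes S_d$ acts on $C_g^d$ and fixes $(\infty,\dots,\infty)$.
We regard $M_d$ as the group of monomial $d\times d$ matrices with nonzero entries in $\mu$, and put
\[
\Gamma_d:=\ker(\det\colon M_d\to\mu).
\]
This is another description of the group $G(d,0,g)$ of \cite{Sch}.

\begin{lemma}\label{lem:det}
We have
\[
H^*(C_g^d)^{\Gamma_d}=\Sym^dA_0\oplus\bigoplus_{e\in I}A_e^{\otimes d},
\]
and $M_d$ acts trivially on $\Sym^dA_0$ and by $\det^e$ on $A_e^{\otimes d}$.
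In particular,
\[
P(C_g^d,\Gamma_d)=[d]+g(u^d+v^d).
\]
\end{lemma}

\begin{proof}
The diagonal matrix with entries $\zeta,\zeta^{-1}$ in positions $i,j$ and $1$ elsewhere acts on the K\"unneth summand $A_{e_1}\otimes\dots\otimes A_{e_d}$ by $\zeta^{e_i-e_j}$.
So all invariants lie in the sum of the $M_d$-stable spaces $A_e^{\otimes d}$.
For $e\in I$, permutations act on the line $A_e^{\otimes d}$ by their sign, because $A_e$ has odd degree.
Since $e$ is odd, all of $M_d$ acts on this line by $\det^e$.
On $A_0^{\otimes d}$ the group $M_d$ just permutes the factors.
As $-1\in\mu$, the map $\Gamma_d\to S_d$ is onto, so the invariants there are the symmetric tensors.
\end{proof}

\section{Group actions on blow-ups}\label{sec:blow}
The next statement corresponds to \cite[Proposition 12]{Sch}.
Given Lemma \ref{lem:GS}, it needs only the formula for the cohomology of a blow-up \cite[Vol.~I, Theorem 7.31]{Vo}: blowing up a smooth centre $T$ of codimension $c$ adds one copy of $H^*(T)$, shifted by $(j,j)$, for each $1\leq j\leq c-1$.
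This decomposition is canonical, so it respects automorphisms preserving $T$.

\begin{proposition}\label{prop:sum}
For $0\leq i\leq r$, let a finite group $G_i$ act on a smooth projective variety $T_i$, and suppose that $G_0$ fixes a point $o\in T_0$.
For every $n\geq1$ there is a smooth projective $n$-fold $X$ with
\[
(1-t)P(X)\equiv_nP(T_0,G_0)+t\sum_{i=1}^rP(T_i,G_i).
\]
\end{proposition}

\begin{proof}
Embed $T_i$ equivariantly in $\CP(V_i)$ for $i\geq1$, and put $\CP^N:=\CP(V_1\oplus\dots\oplus V_r\oplus\C^{n+1})$.
The group $G:=G_0\times\dots\times G_r$ acts on $T_0\times\CP^N$ and preserves the disjoint subvarieties $\{o\}\times T_i$, $i\geq1$, whose codimensions $c_i$ exceed $n$.
The blow-up $Y$ along these subvarieties satisfies
\[
(1-t)P(Y,G)=(1-t^{N+1})P(T_0,G_0)+\sum_{i=1}^r(t-t^{c_i})P(T_i,G_i).
\]
Since $N\geq n$, Lemma \ref{lem:GS} applied to $Y$ gives $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:weight}}\label{sec:weight}
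For $0\leq i<k/2$, put $g_i:=h^{k-i,i}$.
Apply Proposition \ref{prop:sum} to the actions of $\Gamma_{k-2i}$ on $T_i:=C_{g_i}^{k-2i}$, together with $c\geq0$ further varieties which are points.
By Lemma \ref{lem:det}, the resulting $n$-fold satisfies
\[
(1-t)P(X)\equiv_n[k]+g_0(u^k+v^k)+t\sum_{0<i<k/2}\Big([k-2i]+g_i(u^{k-2i}+v^{k-2i})\Big)+ct.
\]
Multiply by $1+t+t^2+\cdots$ and compare terms of degree $k<n$.
For $i<k/2$, the coefficient of $u^{k-i}v^i=u^{k-2i}t^i$ is $g_i$.
So $h^{p,q}(X)=h^{p,q}$ whenever $p+q=k$ and $p\neq q$, which settles odd $k$.

For $k=2m$, the coefficient of $t^m$ is
\[
h^{m,m}(X)=(m+1)+\sum_{j=1}^{m-1}\min(m,2j+1)+c=m+\sum_{j=0}^{m-1}\min(m,2j+1)+c.
\]
In the last sum, the terms with $j<\lfloor m/2\rfloor$ add up to $\lfloor m/2\rfloor^2$, and each of the other $\lceil m/2\rceil$ terms equals $m$.
Hence $h^{m,m}(X)=B(m)+c$, and we choose $c:=h^{m,m}-B(m)$.\qed

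\section{Proof of Theorem \ref{thm:diamond}}\label{sec:diamond}
We first extend Lemma \ref{lem:det} to all Hodge types; compare \cite[Lemmas 8 and 9]{Sch}.
Put $m_{a,b}:=u^av^b+u^bv^a$ for $a>b$, and $m_{a,a}:=t^a$.

\begin{lemma}\label{lem:mixed}
For $a\geq b\geq0$ with $a\geq1$, and for $g\geq0$, some finite group $G$ acts on $C_g^{a+b}$ with
\[
P(C_g^{a+b},G)=D_{a,b}(t)+g\,m_{a,b}.
\]
Here $D_{a,b}$ is independent of $g$, and its coefficient of $t^j$ is at most $j+1$.
\end{lemma}

\begin{proof}
The case $b=0$ is Lemma \ref{lem:det}.
For $b\geq1$, take the group of pairs in $M_a\times M_b$ with equal determinants.
It contains $\Gamma_a\times\Gamma_b$ with quotient $\mu$, so by Lemma \ref{lem:det} its invariants are
\[
(\Sym^aA_0\otimes\Sym^bA_0)\oplus\bigoplus_{e\in I}A_e^{\otimes a}\otimes A_{-e}^{\otimes b}.
\]
For $a>b$ this proves the lemma, with $D_{a,b}=[a][b]$.
For $a=b$, adjoin the involution exchanging the two factors $C_g^a$.
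It cuts the first summand down to $\Sym^2(\Sym^aA_0)$.
It also exchanges the lines indexed by $e$ and $-e$, leaving $g$ invariant classes of type $(a,a)$.
\end{proof}

For $n\leq2$, Theorem \ref{thm:diamond} is settled by $\CP^1$ and $C_g\times\CP^1$, so let $n\geq3$.
According to the two cases in hypothesis (2), let $(T_0,G_0)$ be one of the pairs $(C_{h^{k,0}}^k,\Gamma_k)$, or the product of these pairs for $k=n-2$ and $k=n-1$.
Then
\[
P(T_0,G_0)\equiv_nD_0(t)+\sum_{k=1}^{n-1}h^{k,0}m_{k,0},
\]
where $D_0$ is $[k]$ or $[n-2][n-1]$, respectively.
Indeed, in the second case all other terms of the product have degree at least $\min(n,2n-3)=n$.

Let $S$ be the set of $(a,b)$ with $a\geq b\geq0$ and $1\leq a+b\leq n-3$.
It has $\lfloor(n-1)^2/4\rfloor-1$ elements.
Apply Proposition \ref{prop:sum} to $T_0$, to one action from Lemma \ref{lem:mixed} of genus $g_{a,b}$ for each $(a,b)\in S$, and to $g_{0,0}$ points.
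We get
\[
(1-t)P(X)\equiv_n\sum_pd_pt^p+\sum_{k=1}^{n-1}h^{k,0}m_{k,0}+\sum_{(a,b)\in S\cup\{(0,0)\}}g_{a,b}\,m_{a+1,b+1},
\]
where $\sum d_pt^p=D_0+t\sum_SD_{a,b}$ does not depend on the $g_{a,b}$.
We have $d_0=1$, and for $1\leq p<n/2$ hypothesis (1) gives
\[
d_p\leq p+1+p|S|\leq1+p(n-1)^2/4\leq l^{p,p}.
\]
So we may choose $g_{p-1,p-1}:=l^{p,p}-d_p$, and $g_{p-1,q-1}:=l^{p,q}$ for $p>q\geq1$.
Then $l^{p,q}(X)=l^{p,q}$, and hence $h^{p,q}(X)=h^{p,q}$, for all $p+q<n$.\qed

\section{The optimal bound in weight two}\label{sec:two}

\begin{theorem}[{\cite[Theorem 15]{Sch}}]\label{thm:two}
For $k=2$, Theorem \ref{thm:weight} holds under the hypothesis $h^{1,1}\geq1$.
\end{theorem}

\begin{proof}
Put $g:=h^{2,0}$, and let $G:=\Gamma_2^n\rtimes S_n$ act on $Y:=(C_g^2)^n$.
Since $H^1(C_g^2)^{\Gamma_2}=0$, the K\"unneth formula gives $H^2(Y)^G\cong H^2(C_g^2)^{\Gamma_2}$.
By Lemma \ref{lem:det}, this has Hodge numbers $(g,1,g)$.
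Apply Lemma \ref{lem:GS} and blow up $h^{1,1}-1$ points.
\end{proof}

\section{Hodge numbers off the vertical axis}\label{sec:toric}
For $g=(3^c-1)/2$, the next result is the essential case of \cite[Theorem 17]{Sch}.
Our proof uses Khovanskii's method \cite{Kh} of compactifying inside a smooth toric variety.

\begin{theorem}\label{thm:toric}
For $a>b\geq0$ and $g\geq0$ there is a smooth projective variety $Z=Z_g^{a,b}$ of dimension $a+b$ with $P(Z)\in g\,m_{a,b}+\Z[t]$.
\end{theorem}

We recall two standard facts.
First, the fan of a projective toric variety has a refinement which defines a smooth projective toric variety \cite[Theorem 11.1.9]{CLS}.
Second, the Hodge--Deligne polynomial
\[
E(Z):=\sum_{j,p,q}(-1)^jh^{p,q}(H^j_c(Z))\,u^pv^q
\]
is additive for decompositions into locally closed subsets and multiplicative for products.
It equals $P(Z)(-u,-v)$ if $Z$ is smooth and projective \cite[\S1]{DK}.

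\begin{proof}
Put $d:=a+b$ and $N:=2g+1$.
Let $\epsilon_i=1$ for $i\leq a$ and $\epsilon_i=-1$ for $a<i\leq d$.

\textbf{A toric morphism.}
Let $\T$ be the torus of $Q:=(\CP^2)^d$, with coordinates $(\alpha_i,\beta_i)_{i\leq d}$ and cocharacter lattice $\Lambda$.
On the primitive generators of the rays of the fan, the character $\chi:=\prod(\alpha_i\beta_i)^{\epsilon_i}$ takes values in $\{\pm1,\pm2\}$, and these are units modulo $N$.
The cover $\T'\to\T$ given by $z^N=\chi$ is the torus with cocharacter lattice
\[
\Lambda':=\{\lambda\in\Lambda:\langle\chi,\lambda\rangle\equiv0\bmod N\},
\]
and $\Lambda=\Lambda'+\Z\rho$ for each ray generator $\rho$.
Regarding the fan of $Q$ as a fan for $\Lambda'$ and refining it, we obtain a smooth projective toric variety $Q'$ and a toric morphism $\pi\colon Q'\to Q$ with $\pi^{-1}(\T)=\T'$.

An orbit $O'\neq\T'$, with cone $\sigma'$, maps onto an orbit $O\neq\T$, with cone $\sigma$.
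This map is the homomorphism of tori induced by
\[
\Lambda'/(\Lambda'\cap\operatorname{span}\sigma')\longrightarrow\Lambda/(\Lambda\cap\operatorname{span}\sigma).
\]
Since $\sigma$ contains a ray generator, this map of lattices is onto and hence splits.
Therefore
\begin{equation}\label{eq:split}
O'\cong O\times(\C^*)^j\quad\text{over }O,\text{ for some }j\geq0.
\end{equation}

\textbf{The variety $Z$.}
The line $\ell\subseteq\CP^2$ parametrized by $(\alpha,\beta)=(y-1,y+1)$ meets the coordinate triangle transversally, in the three points $y=1,-1,\infty$.
Let $\ell^\circ$ be their complement in $\ell$.
Then $\ell^d\subseteq Q$ is transversal to all orbits, and each nonempty intersection with an orbit is a power of $\ell^\circ$.
As $\pi$ maps orbits submersively onto orbits,
\[
Z:=\pi^{-1}(\ell^d)
\]
is smooth and projective of pure dimension $d$, and has codimension $d$ in every orbit that it meets.
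In particular, $Z^\circ:=Z\cap\T'$ is dense in $Z$.
By \eqref{eq:split}, $Z\setminus Z^\circ$ is a disjoint union of pieces $(\ell^\circ)^i\times(\C^*)^j$.
Since $E(\ell^\circ)=t-2$ and $E(\C^*)=t-1$, we get $E(Z\setminus Z^\circ)\in\Z[t]$.

\textbf{The open part.}
Let $C^\circ\subseteq C_g$ be the curve $x^N=y^2-1\neq0$.
The subgroup $\mu_N\subseteq\mu$ acts freely on it, with quotient $\ell^\circ$.
Now $Z^\circ$ is the cover $z^N=\prod(y_i^2-1)^{\epsilon_i}$ of $(\ell^\circ)^d$.
Setting $z=\prod x_i^{\epsilon_i}$, we find
\[
Z^\circ=(C^\circ)^d/K,\qquad K:=\Big\{(\zeta_i)\in\mu_N^d:\prod\zeta_i^{\epsilon_i}=1\Big\}.
\]
In particular, $Z$ is irreducible.
The three points of $C_g\setminus C^\circ$ are fixed by $\mu_N$, and the elements of $I$ are nonzero and distinct modulo $N$.
So by \eqref{eq:eigen}, the eigenspace decomposition for $\mu_N$ is $H_c^*(C^\circ)=H_c^*(\ell^\circ)\oplus\bigoplus_{e\in I}A_e$.
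Taking $K$-invariants in the K\"unneth formula gives
\[
H_c^*(Z^\circ)=H_c^*(\ell^\circ)^{\otimes d}\oplus\bigoplus_{e\in I}A_e^{\otimes a}\otimes A_{-e}^{\otimes b}.
\]
Thus $E(Z)\in(-1)^dg\,m_{a,b}+\Z[t]$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:dom}}\label{sec:dom}
With the above examples available, the argument is close to that of \cite[Section 9]{Sch}.

Every smooth projective surface has $h^{1,1}>h^{2,0}$.
This is clear if $h^{2,0}=0$.
Otherwise the Kodaira dimension is non-negative, so the Bogomolov--Miyaoka--Yau inequality $K^2\leq3e$ holds, where $e$ is the Euler number \cite[Chapters VI and VII]{BHPV}.
By Noether's formula $12\chi(\mathcal O)=K^2+e$, it reads
\[
3(1-h^{1,0}+h^{2,0})\leq2-4h^{1,0}+2h^{2,0}+h^{1,1},
\]
that is, $h^{1,1}\geq1+h^{1,0}+h^{2,0}$.
This domination is nontrivial, because \eqref{eq:sym} and \eqref{eq:lef} put no upper bound on $h^{2,0}$ when $n=2$.

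Now consider a domination \eqref{eq:dom} in any other case.
We may assume $r\geq s$, $p\geq q$, $r+s\leq n$ and $1\leq p+q\leq n$.
Say that $(r,s)$ lies \emph{above} $(p,q)$ if $(r,s)=(p+j,q+j)$ for some $j\geq0$.
We will give a sequence of $n$-folds with $h^{p,q}\to\infty$, along which $h^{r,s}-h^{p,q}$ is bounded if $(r,s)$ lies above $(p,q)$, and $h^{r,s}$ is bounded otherwise.
Then \eqref{eq:dom} forces $(r,s)$ to lie above $(p,q)$ and $c_1\geq1$, so it follows from \eqref{eq:lef}.

Recall that a smooth hypersurface has the Hodge numbers of projective space below its middle degree, while each of its middle Hodge numbers tends to infinity with the degree \cite[Vol.~II, Chapters 1 and 6]{Vo}.
The sequences are as follows.
\begin{enumerate}
\item If $r+s<n$ and $p+q<n$, use Theorem \ref{thm:diamond} with $l^{p,q}=l^{q,p}\to\infty$, keeping the other primitive numbers fixed, and zero off the vertical axis.
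\item If $r+s<n=p+q$, use hypersurfaces of growing degree.
\item If $r+s=n$ and $p=q$, blow up $\CP^n$ in more and more points.
\item If $r+s=n$, $p>q$ and $r>s$, use $Z_g^{p,q}\times\CP^{n-p-q}$ with $g\to\infty$.
\end{enumerate}

There remains the case $r=s=n/2$ and $d:=p-q>0$.
Since $h^{p,q}\geq h^{d,0}$, it is enough to make $h^{d,0}$ tend to infinity while all $h^{j,j}$ stay bounded.
If $d$ is odd, multiply $d$-dimensional hypersurfaces by $\CP^{n-d}$.
If $d<n$ is even, Theorem \ref{thm:weight} gives $(d+1)$-folds with $h^{d,0}\to\infty$ and $h^{d/2,d/2}$ fixed.
All their $h^{j,j}$ are bounded, by \eqref{eq:sym} and \eqref{eq:lef}, and we multiply them by $\CP^{n-d-1}$.
If $d=n\geq4$, use $Z_1^{n-1,0}\times C_g$, for which $h^{n,0}=g$ and the $h^{j,j}$ do not depend on $g$.
Finally, $d=n=2$ is the case that we excluded.\qed

\end{document}
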